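# Supercritical elliptic problems on nonradial annular domains via concentration for large exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of $-\Delta u=a(x)u^{p-1}$ with zero Dirichlet data in an annular domain $\Omega\subset\mathbb R^N$, $N\ge3$. Cowan and Moameni proved existence for $2<p<\frac{2(n+1)}{n-1}$ when the problem is $O(m)\times O(n)$ invariant and monotone in an angular variable. For a smooth positive weight, with no symmetry and no monotonicity, we prove existence for all $p>2$ outside a set of finite Lebesgue measure. The part of this set beyond $P$ has measure $O(P^{-k})$ for every $k$. The same holds on a generic domain with disconnected boundary. With the symmetry, but still without monotonicity, every sufficiently large $p$ is admissible. We also show that the exponent $\frac{2(n+1)}{n-1}$ cannot be raised if the weight is merely nonnegative.

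*Mathematics Subject Classification:* 35J61, 35B25, 35B33, 35B09.

*Key words:* supercritical elliptic equations, annular domains, large exponent, resonance.

## 1 Introduction

The subject of this paper is the Dirichlet problem
$$
\begin{cases}-\Delta u=a(x)u^{p-1}&\text{in }\Omega,\\ u>0&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega.\end{cases}\tag{1.1}
$$
Throughout, $p>2$, $\Omega\subset\mathbb R^N$ ($N\ge3$) is a bounded connected domain with $C^\infty$ boundary, and $a\ge0$ is Hölder continuous on $\overline\Omega$. Solutions are always classical.

For $a=1$, the problem is solvable when $p<\frac{2N}{N-2}$, and on a star-shaped domain only then [Po]. On a round annulus it has a radial solution for every $p$ [KW]. We ask how much of the last statement survives an arbitrary, not necessarily small, deformation of the annulus.

### 1.1 Annular domains

We call $\Omega$ an *annular domain* if
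$$\Omega=\{x:\ g_1(x/|x|)<|x|<g_2(x/|x|)\}$$
for smooth functions $0<g_1<g_2$ on $S^{N-1}$. No symmetry is implied. After a translation, the region between any two strictly nested smooth convex bodies is of this form.

**Domains of double revolution.** Let $N=m+n$ with $1\le n\le m$, and put $s=|(x_1,\dots,x_m)|$ and $t=|(x_{m+1},\dots,x_N)|$. An annular domain is *of double revolution* if $g_1,g_2$ depend only on $\theta=\arctan(t/s)$. As in [CM1], it has *monotonicity* if $g_1$ increases and $g_2$ decreases with $\theta$. A weight satisfies $(\mathcal A)$ if $a=a(s,t)$ is $C^1$ and $sa_t-ta_s\le0$.

**Domains with holes.** Suppose $\partial\Omega$ is the disjoint union of nonempty closed sets $\Sigma^-$ and $\Sigma^+$. Let $h$ be harmonic in $\Omega$ with $h=\pm1$ on $\Sigma^\pm$, and set
$$\Gamma=\{h=0\},\qquad \Omega^\pm=\{\pm h>0\}.$$
We use the condition
$$\nabla h\ne0\quad\text{on }\Gamma.\tag{H}$$
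It holds on every annular domain, and for an open and dense set of smooth domains with disconnected boundary (Lemma 2.1).

### 1.2 Main results

Our starting point is the following result.

**Theorem A** (Cowan and Moameni [CM1]). *Let $\Omega$ be an annular domain of double revolution and let $a=a(s,t)\not\equiv0$. Then (1.1) has a solution for $2<p<\frac{2(m+1)}{m-1}$. If $\Omega$ has monotonicity and $a$ satisfies $(\mathcal A)$, it has a solution for $2<p<\frac{2(n+1)}{n-1}$, that is, for all $p>2$ when $n=1$.*

**Theorem 1.1** (Existence).

1. *(No symmetry.) Let $\Omega$ be any annular domain, or more generally any domain satisfying* (H). *Assume that $a$ is smooth and positive near $\Gamma$. Then there is an open set $\mathcal R\subset(2,\infty)$ with*
$$|\mathcal R\cap(P,\infty)|\le C_kP^{-k}\qquad\text{for all }k\ge1,\ P\ge2,\tag{1.2}$$
*such that for every $p\in(2,\infty)\setminus\mathcal R$ problem (1.1) has a solution satisfying*
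$$\|u-(1-|h|)\|_{L^\infty(\Omega)}\le p^{-1/2}.\tag{1.3}$$

2. *(Double revolution, no monotonicity.) Let $\Omega$ be an annular domain of double revolution. Assume that $a=a(s,t)$ is $C^1$ and is positive on the inner boundary. Then there is $p_0$ such that (1.1) has a solution for every $p\ge p_0$.*

Both parts apply to $a=1$ and to $a=|x|^\alpha$. The next theorem shows that a positivity assumption is needed to go beyond Theorem A.

**Theorem 1.2** (Nonexistence). *Let $\Omega$ be an annular domain of double revolution with $2\le n\le m$, for instance a round annulus, and let $p_1>\frac{2(n+1)}{n-1}$. There is a smooth weight $a\ge0$, $a\not\equiv0$, satisfying $(\mathcal A)$, for which (1.1) has no solution, symmetric or not, for any $p\ge p_1$.*

**Remark 1.3.**

1. Take $a=1$ and $n\ge2$. Theorem A leaves a half-line of exponents undecided. Theorem 1.1 reduces this to a bounded interval on the same domains, and to a set of finite measure on all annular domains.
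2. The constants $p_0$ and $C_k$ depend on $\Omega$ and $a$ and are not explicit. Thus Theorem 1.1 adds to the range of Theorem A and does not reprove it. We make no claim about a given intermediate exponent, and we do not know whether $\mathcal R$ can be taken bounded.

In [CM1], $\lfloor N/2\rfloor$ nonradial solutions are found on suitable annuli, under an upper bound on $p$ when $N\ge4$. For large $p$ no condition on the radii is needed.

**Corollary 1.4.** *Let $\Omega$ be any round annulus and let $a$ be radial, positive and $C^1$ on $\overline\Omega$. For all large $p$, problem (1.1) has $\lfloor N/2\rfloor$ nonradial solutions, no two of which differ by an orthogonal transformation.*

### 1.3 The approach

For part 1 we put $\varepsilon=1/(p-1)$ and construct approximate solutions of any prescribed order. They are close to $1-|h|$, with the corner along $\Gamma$ rounded by a one-dimensional Liouville profile of width $\varepsilon$. As $\varepsilon\to0$, eigenvalues of the linearized operator keep crossing zero. We show that they all cross in the same direction and at a definite speed. Small eigenvalues therefore occur only for a very small set of exponents, and for the others a contraction argument applies.

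This scheme (high order approximation, differentiation of eigenvalues, counting) is due to Malchiodi and Montenegro [MM]. The additional difficulty here is that the linearized operator has no positive zero order term away from the layer. Translations of the layer then produce modes that extend through all of $\Omega$. We express the speed of an eigenvalue through the tangential energy of its eigenfunction, and in Lemma 3.3 we show that these translation modes cannot have small eigenvalues.

For part 2 we use different solutions. They concentrate on an orbit of codimension two near the inner boundary, and in the symmetric class they have no resonance.

### 1.4 Background

For $a=1$ and $p=\frac{2N}{N-2}$, nontrivial $\mathbb Z_2$ homology gives a solution [BC]. Passaseo [Pa] showed that this fails for larger $p$ on certain toroidal domains. The proof of Theorem 1.2 is a localized Pohozaev argument in the spirit of his.

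Cones of functions monotone in an angle were used on the round annulus in [BCNW], and on domains of double and triple revolution in [CM1, CM2]. Without symmetry, the supercritical results known to us perturb a special configuration. They concern domains with a small hole [DW], expanding annular domains [BCGP], small perturbations of an annulus [AGG], or exponents close to a critical one (see [DMM] and its references). In the first three the domain is chosen after $p$. In Theorem 1.1 it is fixed in advance.

The limit $1-|h|$ and the Liouville profile were found by Grossi [G] for the radial solution in an annulus. The work closest to part 1 is by Kowalczyk, Pistoia and Vaira [KPV]; see also [KPRV] for the associated free boundary problem. They construct solutions of $\Delta u+\lambda^2e^u=0$ concentrating on the curve $\Gamma$ in doubly connected planar domains, for nonresonant $\lambda\to0$. Our matching of inner and outer expansions is of the same type as theirs. Their linear theory uses a conformal map onto an annulus and Fourier series, which are not available here.

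Part 2 is related to planar concentration for large exponents [EMP, WY]. The balance between an anisotropic coefficient and the boundary, which fixes the position of the bubble, was found by Wei, Ye and Zhou [WYZ] for the exponential nonlinearity.

## 2 Preliminaries

Fix a smooth even function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. We write $O(\varepsilon^\infty)$ for a quantity that is $O(\varepsilon^k)$ for every $k$, and $A\asymp B$ for $cB\le A\le CB$.

**Lemma 2.1.** *Every annular domain satisfies* (H). *Among smooth domains with disconnected boundary,* (H) *is an open and dense condition.*

*Proof.* On an annular domain let $\Sigma^-$ be the inner boundary. The harmonic function $x\cdot\nabla h$ is positive on $\partial\Omega$ by Hopf's lemma, hence positive in $\Omega$.

Openness follows from Schauder estimates. As $c\downarrow-1$, the domains $\{h>c\}$ converge smoothly to $\Omega$, again by Hopf's lemma. The surface $\Gamma$ of $\{h>c\}$ is $\{h=(1+c)/2\}$, which is a regular level for almost every $c$ by Sard's theorem. ∎

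Assume (H). For small $\delta$, the flow of $\nabla h/|\nabla h|^2$ gives coordinates $(y,\tau)\in\Gamma\times(-3\delta,3\delta)$ on $\{|h|<3\delta\}$, with $\tau=h$. The Euclidean metric takes the form $|\nabla h|^{-2}d\tau^2+\mathbf g_\tau$. Since $h$ is harmonic, the measure $d\mu=|\nabla h|\,d\mathrm{vol}_{\mathbf g_\tau}$ on $\Gamma$ does not depend on $\tau$. With $G_\tau=|\nabla h|^{-2}\mathbf g_\tau^{-1}$ we obtain
$$
dx=|\nabla h|^{-2}d\mu\,d\tau,\qquad \Delta=|\nabla h|^2(\partial_\tau^2+A_\tau),\qquad \int_\Gamma (A_\tau f)g\,d\mu=-\int_\Gamma G_\tau(d_yf,d_yg)\,d\mu.
$$
We take $\delta$ so small that on this collar
$$2G_\tau+\tau\partial_\tau G_\tau\ge G_\tau.\tag{2.1}$$

**Lemma 2.2.** *Given $f,g\in C^\infty(\Gamma)$, there are harmonic functions $u^\pm\in C^\infty(\overline{\Omega^\pm})$, vanishing on $\Sigma^\pm$, such that $u^++u^-=f$ and $\partial_\tau u^++\partial_\tau u^-=g$ on $\Gamma$.*

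*Proof.* The conditions prescribe the jumps across $\Gamma$ of the function $(u^+,-u^-)$ and of its normal derivative. A sum of a single and a double layer potential with smooth densities has these jumps, and is smooth up to $\Gamma$ from both sides. Subtract the harmonic function in $\Omega$ with the same values on $\partial\Omega$. ∎

On the real line put
$$T=\tanh\frac z2,\qquad E=\operatorname{sech}\frac z2,\qquad W=\tfrac12E^2.$$
Then
$$T'=W=\tfrac12(1-T^2),\qquad W'=-WT,\qquad T''+WT=0,\qquad E''+WE=\tfrac14E.\tag{2.2}$$

**Lemma 2.3.** *There are $c,C>0$ with the following property. If $\Phi\in C_c^1(\mathbb R)$, $g=\frac32\int\Phi TW$ and $\Psi=\Phi-gT$, then*
$$c\int(\Psi'^2+W\Psi^2)\le\int(\Phi'^2-W\Phi^2)+C\Big(\int\Phi E\Big)^2.$$

*Proof.* By (2.2) and parity, the right side is unchanged if $\Phi$ is replaced by $\Psi$. Also $\int\Psi TW=0$. In the variable $x=T(z)$,
$$\int\Psi'^2dz=\frac12\int_{-1}^1(1-x^2)\Psi_x^2\,dx,\qquad \int W\Psi^2dz=\int_{-1}^1\Psi^2dx.$$
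The Legendre operator has eigenvalues $0,2,6,\dots$, and its first two eigenfunctions are $1$ and $x$. Hence, with $f=\frac12\int W\Psi$,
$$\int W\Psi^2\le2f^2+\frac13\int\Psi'^2.$$

The function $\Theta=2\arcsin T-\pi T$ vanishes at $\pm\infty$ and has derivative $E-\pi W$. Therefore
$$2\pi f=\int\Psi E+\int\Psi'\Theta.$$
For $0<\theta<\pi/2$ we have $1-\cos\theta<2\theta/\pi<\sin\theta$, so $0<\pi\sin\theta-2\theta<\pi\sin\theta\cos\theta$. Thus $\int\Theta^2<\pi^2\int T^2E^2=4\pi^2/3$.

By Cauchy–Schwarz, $2f^2\le c_1\int\Psi'^2+C(\int\Psi E)^2$ with some $c_1<2/3$. So $\int W\Psi^2\le(c_1+\frac13)\int\Psi'^2+C(\int\Psi E)^2$ with $c_1+\frac13<1$, and the lemma follows. ∎

The last lemma is a form of the well-known nondegeneracy of the planar Liouville bubble. Let $\mathcal X$ be the space of continuous functions on $\mathbb R^2$ with finite norm $\|F\|_{\mathcal X}=\sup(1+|Y|)^3|F(Y)|$, and set
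$$\mathcal KF(Y)=\frac1{2\pi}\int\log\frac{|Y'|}{|Y-Y'|}\,F(Y')\,dY',\qquad F_0=\frac8{(1+|Y|^2)^2}.$$
Then $-\Delta\mathcal KF=F$, $\mathcal KF(0)=0$, $F_0=8e^{\mathcal KF_0}$, $\int F_0=8\pi$, and
$$\mathcal KF=-\frac{\int F}{2\pi}\log(1+|Y|)+O(\|F\|_{\mathcal X}),\qquad|\nabla\mathcal KF|\le\frac{C\|F\|_{\mathcal X}}{1+|Y|}.\tag{2.3}$$

**Lemma 2.4.** *The map $\mathcal L(F,\mathbf c)=\big(F-F_0\mathcal KF-\mathbf c\cdot\nabla F_0,\ \nabla\mathcal KF(0)\big)$ is an isomorphism of $\mathcal X\times\mathbb R^2$.*

*Proof.* By (2.3), $\mathcal L$ is a compact perturbation of the identity, so we need only prove injectivity. If $\mathcal L(F,\mathbf c)=0$, then $\phi=\mathcal KF$ solves $-\Delta\phi-F_0\phi=\mathbf c\cdot\nabla F_0$. The functions $\partial_i\log F_0=O(|Y|^{-1})$ solve the homogeneous equation. Testing with them and using (2.3) gives $\mathbf c=0$.

The $k$-th Fourier mode of $\phi$ is then a multiple of
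$$r^k\,\frac{k+1+(k-1)r^2}{1+r^2},\qquad r=|Y|.$$
Logarithmic growth excludes $k\ge2$. The conditions $\phi(0)=0$ and $\nabla\phi(0)=0$ exclude $k=0,1$. Hence $\phi=0$ and $F=0$. ∎

## 3 The supercritical problem without symmetry

In this section we prove part 1 of Theorem 1.1. Put $\varepsilon=1/(p-1)$. It suffices to find a nonzero solution of
$$-\Delta u=\varepsilon^{-1}a\,u_+^{1/\varepsilon}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.\tag{3.1}$$
Indeed, $u$ is then positive by the maximum principle, and $(p-1)^{1/(p-2)}u$ solves (1.1). We decrease $\delta$ so that $b=a/|\nabla h|^2$ is smooth and positive on the collar.

### 3.1 Approximate solutions

With $z=\tau/\varepsilon$ and $u=1+\varepsilon w(y,z)$, the equation becomes
$$w_{zz}+\varepsilon^2A_{\varepsilon z}w+b(y,\varepsilon z)(1+\varepsilon w)^{1/\varepsilon}=0.\tag{3.2}$$
In the rest of this section $T,E,W$ are evaluated at $z-\zeta(y)$, where $\zeta\in C^\infty(\Gamma)$ is chosen below. The function $w_0=\log(W/b(y,0))$ has $\partial_zw_0=-T$ and solves (3.2) at order zero.

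Insert a formal series $w=\sum\varepsilon^jw_j$. The last term of (3.2) becomes
$$\exp\Big(\log b(y,\varepsilon z)+w-\tfrac12\varepsilon w^2+\cdots\Big)=W\Big(1+\sum_{j\ge1}\varepsilon^j(w_j+R_j)\Big).\tag{3.3}$$
Here $R_j$ is a polynomial in $z,w_0,\dots,w_{j-1}$ with coefficients in $C^\infty(\Gamma)$. In particular $R_1=\beta z-\frac12w_0^2$, where $\beta=\partial_\tau\log b(y,0)$. Writing $L=\partial_z^2+W$ and $A^{(i)}=\frac1{i!}\partial_\tau^iA_\tau|_{\tau=0}$, the equation at order $j\ge1$ is
$$Lw_j=f_j:=-WR_j-\sum_{i+l=j-2}z^iA^{(i)}w_l.\tag{3.4}$$

Let $\mathcal P$ be the class of smooth functions $f(y,z)$ with the following property. There are polynomials $f^\pm$ in $z$, with coefficients in $C^\infty(\Gamma)$, such that $f-f^\pm$ and all its derivatives are $O(e^{-c|z|})$ as $z\to\pm\infty$, for every $c<1$. This class is closed under products, differentiation and $\int_0^z$. It contains $T$, $W$ and $w_0$, and
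$$w_0^\pm=\mp(z-\zeta)+\log\frac2{b(y,0)}.$$

Away from $\Gamma$ we use a series $\sum\varepsilon^ku_k^\pm$ of harmonic functions, with $u_0^\pm=1\mp h$. The two series match if for all $j\ge0$
$$w_j^\pm=\pi_j^\pm:=\sum_{i=0}^{j+1}\frac{z^i}{i!}\,\partial_\tau^iu^\pm_{j+1-i}(y,0).\tag{3.5}$$

**Proposition 3.1.** *There exist $\zeta\in C^\infty(\Gamma)$, functions $w_j\in\mathcal P$, and harmonic functions $u_k^\pm\in C^\infty(\overline{\Omega^\pm})$ vanishing on $\Sigma^\pm$, which satisfy (3.4) and (3.5) at all orders. Moreover, $W_1:=W(w_1+R_1-w_0)$ satisfies*
$$\int_{\mathbb R}W_1T^2\,dz=0\qquad\text{for every }y\in\Gamma.\tag{3.6}$$

*Proof.* The kernel of $L$ is spanned by $T$ and $Z=(z-\zeta)T-2$, whose Wronskian is $1$. For $f\in\mathcal P$, the function $Z\int_0^zTf-T\int_0^zZf$ lies in $\mathcal P$ and solves $Lw=f$. Since $T^\pm=\pm1$ and $Z^\pm=\pm(z-\zeta)-2$, the quantity
$$S(f)=\partial_zw^+(y,0)+\partial_zw^-(y,0)$$
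does not depend on the choice of the solution $w\in\mathcal P$. It is linear in $f$. If $f^\pm=0$, then $w^\pm$ are affine, and integration by parts gives $S(f)=\int Tf\,dz$.

*The identity (3.6).* Let $w_1\in\mathcal P$ be any solution of $Lw_1=-WR_1$. Differentiating in $z$ gives
$$L(\partial_zw_1)=W_1T-\beta W.$$
As $w_1^\pm$ are affine, $S(W_1T-\beta W)=0$. Since $\int WT\,dz=0$, this is (3.6).

*The first step.* By Lemma 2.2 choose $u_1^\pm$ with
$$u_1^++u_1^-=2\log\frac2{b(y,0)},\qquad\partial_\tau u_1^++\partial_\tau u_1^-=-2\beta\qquad\text{on }\Gamma,$$
and set $\zeta=\frac12(u_1^+-u_1^-)|_\Gamma$. Then (3.5) holds for $j=0$. By parity about $z=\zeta$, we have $S(f_1)=-\beta\int zWT\,dz=-2\beta$.

*The induction.* Let $j\ge1$. Suppose that $w_0,\dots,w_{j-1}$ and $u_0^\pm,\dots,u_j^\pm$ satisfy (3.4) and (3.5) below order $j$, and that
$$S(f_j)=\partial_\tau u_j^++\partial_\tau u_j^-\quad\text{on }\Gamma.\tag{3.7}$$
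We have just checked this for $j=1$.

Expanding $(\partial_\tau^2+A_\tau)u_k^\pm=0$ at $\tau=0$ gives
$$\partial_z^2\pi_j^\pm=-\sum_{i+l=j-2}z^iA^{(i)}\pi_l^\pm.$$
The polynomial parts of any solution of (3.4) satisfy the same identity. So (3.5) at order $j$ reduces to
$$\partial_zw_j^\pm(y,0)=\partial_\tau u_j^\pm(y,0),\qquad w_j^\pm(y,0)=u_{j+1}^\pm(y,0).\tag{3.8}$$
By (3.7), after adding a multiple of $Z$ we obtain a solution $\hat w_j$ of (3.4) satisfying the first pair of conditions. We look for $w_j=\hat w_j+\alpha(y)T$.

By (3.3), adding $\alpha T$ changes $f_{j+1}$ by $-\alpha W_1T$ if $j\ge2$. If $j=1$ the change is $-\alpha W_1T-\frac12\alpha^2WT^2$, with $W_1$ formed from $\hat w_1$. By (3.6) and $\int WT^3dz=0$, the function $S(f_{j+1})$ does not depend on $\alpha$. Lemma 2.2 therefore gives $u_{j+1}^\pm$ satisfying (3.7) at order $j+1$ and
$$u_{j+1}^++u_{j+1}^-=\hat w_j^+(y,0)+\hat w_j^-(y,0)\quad\text{on }\Gamma.$$
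The choice $\alpha=u_{j+1}^+(y,0)-\hat w_j^+(y,0)$ gives the second pair of conditions in (3.8). ∎

Fix $J\ge2$ and put $r=\varepsilon^{3/4}$. Define
$$w=\sum_{j=0}^J\varepsilon^jw_j,\qquad u^{\rm in}=1+\varepsilon w(y,\tau/\varepsilon),\qquad u^{\rm out}=\sum_{k=0}^{J+1}\varepsilon^ku_k^\pm\ \text{ in }\Omega^\pm,$$
$$U_\varepsilon=\chi(h/r)\,u^{\rm in}+\big(1-\chi(h/r)\big)u^{\rm out}.$$
The potential of the linearized operator will be described by
$$\mathcal V(y,z,\varepsilon)=\chi(\varepsilon^{1/4}z)\,b(y,\varepsilon z)(1+\varepsilon w)^{1/\varepsilon-1},\qquad Q=\varepsilon^{-2}\mathcal V(y,\tau/\varepsilon,\varepsilon),\qquad V_\varepsilon=|\nabla h|^2Q,$$
all extended by zero. Put $\rho=e^{-|z|/2}$. Constants may depend on $J$.

**Lemma 3.2.** *For small $\varepsilon$, the function $U_\varepsilon$ vanishes on $\partial\Omega$, and uniformly in $\Omega$*
$$U_\varepsilon=1-|h|+O(\varepsilon),\qquad\Delta U_\varepsilon+\varepsilon^{-1}a(U_\varepsilon)_+^{1/\varepsilon}=O(\varepsilon^{3J/4}),\qquad\varepsilon^{-2}a(U_\varepsilon)_+^{1/\varepsilon-1}=V_\varepsilon+O(\varepsilon^\infty).$$
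*Furthermore,*
$$|\mathcal V-W-\varepsilon W_1|\le C\varepsilon^2\rho,\qquad|W_1|+|\partial_\varepsilon\mathcal V|\le C\rho.\tag{3.9}$$

*Proof.* The functions $u_0^\pm$ are affine in $\tau$, so (3.5) shows that $w_j$ and its $y$-derivatives are $O((1+|z|)^j)$ for $j\ge1$. On $|z|\le2\varepsilon^{-1/4}$ we therefore have $w=-|z|+O(1)$ and $\varepsilon w^2=O(1)$. This gives the first estimate.

On the same set, the formula
$$\varepsilon^{-1}\log(1+\varepsilon w)=w\int_0^1(1+\theta\varepsilon w)^{-1}d\theta$$
shows that each $\varepsilon$-derivative of $b(y,\varepsilon z)(1+\varepsilon w)^{1/\varepsilon}$ is bounded by $W$ times a polynomial in $|z|$. The same holds with the exponent $1/\varepsilon-1$. Taylor's formula on $[0,\varepsilon]$ now gives (3.9), since the cutoff contributes only $O(\varepsilon^\infty)\rho$. With (3.4), it also shows that the left side of (3.2) is $O(\varepsilon^{J+1}+\varepsilon^2r^{J-1})$. So the error in (3.1) is $O(r^J)$ where $|h|\le r$.

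Where $|h|\ge r$ we have $U_\varepsilon\le1-r/2$. There the nonlinear term, its derivative and $V_\varepsilon$ are all $O(\varepsilon^\infty)$. On $r\le|h|\le2r$, condition (3.5) and Taylor's formula for $u_k^\pm$ give
$$|\nabla^i(u^{\rm in}-u^{\rm out})|\le Cr^{J+2-i},\qquad i=0,1,2.$$
Since $u^{\rm out}$ is harmonic, $\Delta U_\varepsilon=O(r^J)$ on $|h|\ge r$. ∎

### 3.2 The linearized operator

Let $2\lambda_*$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. We study nonzero solutions of
$$-\Delta\phi-V_\varepsilon\phi=\lambda\phi,\qquad\phi\in H_0^1(\Omega),\qquad|\lambda|\le\lambda_*.\tag{3.10}$$
For small $\varepsilon$, $V_\varepsilon$ vanishes on $|h|\ge\delta/2$. Caccioppoli's inequality then gives
$$\int_{|h|\ge\delta}|\nabla\phi|^2\le C\int_\Omega\phi^2.\tag{3.11}$$
Regard $\varphi=\chi(\tau/\delta)\phi$ as a function on $\Gamma\times\mathbb R$. It solves
$$\varphi_{\tau\tau}+A_\tau\varphi+Q\varphi=k_\phi-\lambda|\nabla h|^{-2}\varphi,\tag{3.12}$$
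where $k_\phi$ is supported in $\delta\le|\tau|\le2\delta$ and $\|k_\phi\|_{L^2}\le C\|\phi\|_{L^2}$.

Write $\iint$ for integration against $d\mu\,d\tau$, and $\|\cdot\|_\Gamma$ for the norm of $L^2(\Gamma,\mu)$. Functions of $z$ are evaluated at $z=\tau/\varepsilon$. Define
$$\mathcal T(\phi)=\iint G_\tau(d_y\varphi,d_y\varphi),\qquad\mathcal N(\phi)=\int_\Omega\phi^2+\frac1\varepsilon\iint\rho\,\varphi^2.$$

**Lemma 3.3.** *As $\varepsilon\to0$, $\mathcal T(\phi)/\mathcal N(\phi)\to\infty$, uniformly over nonzero solutions of (3.10).*

*Proof.* Otherwise there are a sequence $\varepsilon\to0$ and solutions with $\mathcal N(\phi)=1$ and $\mathcal T(\phi)\le C$. We pass to subsequences freely. Put $\Phi(y,z)=\varphi(y,\varepsilon z)$.

*Step 1: the shape of $\phi$ near $\Gamma$.* By (3.9), $|Q-\varepsilon^{-2}W|\le C\rho/\varepsilon$. Testing (3.12) with $\varphi$ therefore gives
$$\int_\Gamma\int_{\mathbb R}(\Phi_z^2-W\Phi^2)\,dz\,d\mu\le C\varepsilon.\tag{3.13}$$
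Let $e(y)=\int\Phi E\,dz$. Since $E+|d_yE|\le C\rho$, we have $\|e\|_\Gamma\le C$ and $\|d_ye\|_\Gamma\le C\varepsilon^{-1/2}$.

Now test (3.12) with $eE$. By (2.2),
$$\iint(\varphi_{\tau\tau}+\varepsilon^{-2}W\varphi)\,eE=\frac1{4\varepsilon}\|e\|_\Gamma^2.$$
The tangential term is at most $C\mathcal T^{1/2}\varepsilon^{1/2}(\|e\|_\Gamma+\|d_ye\|_\Gamma)\le C$. The remaining terms are bounded because $\mathcal N=1$. Hence $\|e\|_\Gamma^2\le C\varepsilon$.

Apply Lemma 2.3 for each $y$ and use (3.13). We obtain $\varphi=g(y)T+\psi$, where $\|g\|_\Gamma\le C$ and $\Psi(y,z)=\psi(y,\varepsilon z)$ satisfies
$$\int_\Gamma\int_{\mathbb R}(\Psi_z^2+W\Psi^2)\,dz\,d\mu\le C\varepsilon.$$
In particular $\|\psi(\cdot,0)\|_\Gamma^2\le C\varepsilon$, and
$$\iint\psi_\tau^2\le C,\qquad\|\psi(\cdot,\tau)\|_\Gamma^2\le C(\varepsilon+|\tau|),\qquad\frac1\varepsilon\iint\rho\,\psi^2\le C\varepsilon.\tag{3.14}$$

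*Step 2: the limit.* Fix $0<\delta'<\delta$. On $|\tau|\ge\delta'$ we have $T_\tau\to0$ uniformly. By (3.11), (3.14) and the bound on $\mathcal T$,
$$\limsup_{\varepsilon\to0}\int_{|h|>\delta'}|\nabla\phi|^2\le C,\qquad\int_{|h|<\delta'}\phi^2\le C\delta',$$
with $C$ independent of $\delta'$. So $\phi\to\phi_\infty$ strongly in $L^2(\Omega)$, where $\phi_\infty\in H^1(\Omega^\pm)$ vanishes on $\partial\Omega$. In the collar $|\tau|<\delta$, the functions $\psi_\tau$ and $d_y\phi$ converge weakly in $L^2$ to the corresponding derivatives of $\phi_\infty$, taken on each side of $\Gamma$.

We may also assume that $\lambda\to\lambda_\infty$ and $g\rightharpoonup g_\infty$. By (3.14),
$$\|\phi_\infty(\cdot,\tau)-\operatorname{sgn}(\tau)g_\infty\|_\Gamma^2\le C|\tau|\qquad(0<|\tau|<\delta).$$
Thus the two traces of $\phi_\infty$ on $\Gamma$ are $\pm g_\infty$. Consequently $\phi^*=\operatorname{sgn}(h)\phi_\infty$ belongs to $H_0^1(\Omega)$. It solves $-\Delta\phi^*=\lambda_\infty\phi^*$ away from $\Gamma$.

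*Step 3: the equation holds across $\Gamma$.* Let $v\in C_c^\infty(\{|h|<\delta\})$ and test (3.10) with $vT$. Using $T_{\tau\tau}=-\varepsilon^{-2}WT$ and $T\phi_\tau-T_\tau\phi=T\psi_\tau-T_\tau\psi$, we get
$$\iint v_\tau(T\psi_\tau-T_\tau\psi)+\iint G_\tau\big(d_y\phi,d_y(vT)\big)-\iint(Q-\varepsilon^{-2}W)\phi\,vT=\lambda\int_\Omega\phi\,vT.$$
Here $T\to\operatorname{sgn}\tau$ boundedly and $d_yT\to0$ in $L^2$. Also $\iint T_\tau|\psi|=O(\varepsilon^{1/2})$ by (3.14). So the sum of the first two terms tends to $\int\nabla\phi^*\cdot\nabla v$.

By (3.9) and (3.14), the third integral equals
$$\int_\Gamma g(y)\int_{\mathbb R}W_1T^2\,v(y,\varepsilon z)\,dz\,d\mu+O(\varepsilon^{1/2}),$$
which tends to zero by (3.6). Hence $-\Delta\phi^*=\lambda_\infty\phi^*$ in all of $\Omega$. Since $|\lambda_\infty|\le\lambda_*$, we conclude that $\phi^*=0$.

*Step 4: the contradiction.* We now know that $\int\phi^2\to0$. Integrate $g^2T^2\le2\phi^2+2\psi^2$ over $\Gamma\times(0,\delta')$ and use (3.14). This gives $\limsup\|g\|_\Gamma^2\le C\delta'$ for every $\delta'$, so $\|g\|_\Gamma\to0$. The last bound in (3.14) then gives $\mathcal N(\phi)\to0$, whereas $\mathcal N(\phi)=1$. ∎

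**Lemma 3.4.** *For small $\varepsilon$, every solution of (3.10) satisfies*
$$-\varepsilon\int_\Omega(\partial_\varepsilon V_\varepsilon)\,\phi^2\ge\int_\Omega\phi^2.$$

*Proof.* Multiply (3.12) by $2\tau\varphi_\tau-\varphi$ and integrate. The term $\varphi_{\tau\tau}$ contributes zero. The right side contributes $O(\int\phi^2)$: for $k_\phi$ use (3.11), and for the term containing $\lambda$ integrate by parts in $\tau$. Thus
$$\iint(2Q+\tau Q_\tau)\varphi^2=\iint(2G_\tau+\tau\partial_\tau G_\tau)(d_y\varphi,d_y\varphi)+O\Big(\int_\Omega\phi^2\Big).$$
On the other hand,
$$-\varepsilon\partial_\varepsilon Q=2Q+\tau Q_\tau-\varepsilon^{-1}(\partial_\varepsilon\mathcal V)(y,\tau/\varepsilon,\varepsilon).$$
By (2.1) and (3.9), it follows that $-\varepsilon\int(\partial_\varepsilon V_\varepsilon)\phi^2\ge\mathcal T(\phi)-C\mathcal N(\phi)$. By Lemma 3.3 this is at least $\mathcal N(\phi)$ for small $\varepsilon$. ∎

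**Proposition 3.5.** *Let $l\ge1$ and let $P$ be large. The set of $q=1/\varepsilon\in[P,2P]$ for which $-\Delta-V_\varepsilon$ has a Dirichlet eigenvalue in $(-P^{-l},P^{-l})$ has measure at most $CP^{N+1-l}$.*

*Proof.* The ordered eigenvalues $\lambda_i(\varepsilon)$ are locally Lipschitz by the min-max principle. Suppose $\lambda_i$ is differentiable at $\varepsilon$. Take $\varepsilon_j\to\varepsilon$, $\varepsilon_j\ne\varepsilon$, and normalized eigenfunctions $\phi_j$ for $\lambda_i(\varepsilon_j)$. A subsequence converges in $L^2$ to a normalized eigenfunction $\phi$ for $\lambda_i(\varepsilon)$, and
$$\big(\lambda_i(\varepsilon_j)-\lambda_i(\varepsilon)\big)\int\phi_j\phi=-\int(V_{\varepsilon_j}-V_\varepsilon)\phi_j\phi.$$
Hence $\lambda_i'(\varepsilon)=-\int(\partial_\varepsilon V_\varepsilon)\phi^2$. By Lemma 3.4, $\varepsilon\lambda_i'\ge1$ almost everywhere on $\{|\lambda_i|\le\lambda_*\}$.

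The truncation of $\lambda_i$ at the levels $\pm P^{-l}$ is therefore nondecreasing on $[\frac1{2P},\frac1P]$. Integrating its derivative over this interval gives
$$\int_{\{|\lambda_i|<P^{-l}\}}\frac{d\varepsilon}\varepsilon\le2P^{-l}.$$
So each index $i$ accounts for a set of $q$ of measure at most $4P^{1-l}$. Finally, $V_\varepsilon\le CP^2$, and Weyl's law gives $\lambda_i\ge c\,i^{2/N}-CP^2$. At most $CP^N$ indices contribute. ∎

### 3.3 Completion of the proof of Theorem 1.1, part 1

Fix $k\ge1$. Put $l=N+1+k$ and $M=N+l$, and choose $J$ with $3J/4\ge2M+5$. Let $q=1/\varepsilon\in[P,2P]$ lie outside the set of Proposition 3.5, with $P$ large.

If $(-\Delta-V_\varepsilon)\phi=f\in L^\infty$ with zero boundary values, then $\|\phi\|_2\le\varepsilon^{-l}\|f\|_2$. Also
$$\|\phi\|_\infty\le C\|\Delta\phi\|_N\le C\varepsilon^{-2}\|\phi\|_\infty^{1-2/N}\|\phi\|_2^{2/N}+C\|f\|_\infty.$$
By Young's inequality,
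$$\|\phi\|_\infty\le C\varepsilon^{-M}\|f\|_\infty.\tag{3.15}$$

The function $U_\varepsilon+\phi$ solves (3.1) if $\phi$ is a fixed point of
$$\phi\mapsto(-\Delta-V_\varepsilon)^{-1}\Big[\Delta U_\varepsilon+\varepsilon^{-1}a(U_\varepsilon+\phi)_+^{1/\varepsilon}-V_\varepsilon\phi\Big].$$
Consider the ball $\|\phi\|_\infty\le\varepsilon^{M+4}$ in $C(\overline\Omega)$. There $U_\varepsilon+\phi\le1+C\varepsilon$, so the second derivative of the nonlinearity is $O(\varepsilon^{-3})$. By Lemma 3.2, the bracket is $O(\varepsilon^{2M+5})$ at $\phi=0$ and has Lipschitz constant $O(\varepsilon^{M+1})$. By (3.15), the map is a contraction of the ball into itself.

The resulting solution of (3.1) is nonzero, and it is classical by elliptic regularity. The corresponding solution of (1.1) equals $1-|h|+O(p^{-1}\log p)$, so it satisfies (1.3).

Let $\mathcal R$ be the set of $p>2$ for which (1.1) has no solution satisfying (1.3). This set does not depend on $k$. It is open, because solutions satisfying (1.3) are compact, and stay away from zero, when $p$ ranges in a compact subset of $(2,\infty)$. We have shown that $|\mathcal R\cap[P+1,2P+1]|\le C_kP^{-k}$ for all $P$ beyond a threshold depending on $k$. Summing over dyadic intervals and enlarging $C_k$ gives (1.2). ∎

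## 4 All large exponents when $\Omega$ is a domain of double revolution

In this section we prove part 2 of Theorem 1.1. The notation of Section 3 is no longer in force. Put $q=p-1$. If $n=1$, we let $t=x_N$ take both signs and use only the $O(m)$ symmetry.

Invariant functions on $\Omega$ are identified with functions of $x=(s,t)$ on the planar section $D$ of $\Omega$. This section lies in $\{s,t>0\}$, or in $\{s>0\}$ if $n=1$. The Laplacian becomes
$$\Delta_\omega=\omega^{-1}\operatorname{div}(\omega\nabla\,\cdot\,),\qquad\omega=s^{m-1}t^{n-1}.$$

Let $\gamma(\sigma)$ parametrize the inner boundary of $D$ by arclength, and let $\nu$ be the unit normal pointing into $D$. The function $\omega\circ\gamma$ vanishes at both ends of the curve, so its maximum is interior. At a maximum point $\nabla\omega$ is a multiple of $\nu$. The multiple is positive, because $x\cdot\nabla\omega=(N-2)\omega>0$ and $x\cdot\nu>0$. Applying the mean value theorem just outside a component of the set of maximum points, we find $\sigma_1<\sigma_2$ with
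$$(\omega\circ\gamma)'(\sigma_1)>0>(\omega\circ\gamma)'(\sigma_2),\qquad\nabla\omega\cdot\nu>0\ \text{ on }\gamma([\sigma_1,\sigma_2]).\tag{4.1}$$

Choose a smooth simply connected domain $D_0\subset D$, with $\omega>0$ and $a>0$ on $\overline{D_0}$, that agrees with $D$ in a neighbourhood $\mathcal O$ of this arc. Let $\vartheta\in C_c^\infty(\mathcal O)$ equal $1$ on a smaller neighbourhood $\mathcal O'$.

The unknowns are $(F,\sigma,d,\kappa)$ in the convex set
$$\mathcal C=\{\|F-F_0\|_{\mathcal X}\le\eta\}\times[\sigma_1,\sigma_2]\times[q^{-2},q^{-1/2}]\times[\tfrac15,\tfrac13].$$
Here $\eta$ is small and independent of $q$. In particular we require $|\int F-8\pi|\le\pi$ on $\mathcal C$. Put
$$\xi=\gamma(\sigma)+d\,\nu(\sigma),\qquad\varrho=e^{-\kappa q},\qquad Y=\frac{x-\xi}\varrho,\qquad f(x)=\varrho^{-2}F(Y).$$
Let $v$ be the solution of $-\Delta v=f$ in $\Omega$ with $v=0$ on $\partial\Omega$. It is invariant. All estimates below are uniform on $\mathcal C$ as $q\to\infty$.

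**Lemma 4.1.** *We have*
$$v(\xi)=\frac{\kappa q}{2\pi}\int F+O(\log q),\tag{4.2}$$
$$v(x)-v(\xi)=\mathcal KF(Y)+O\Big(\big(\varrho(1+|Y|)/d\big)^{1/2}\Big)\qquad\text{if }|x-\xi|\le d/2,\tag{4.3}$$
$$|v(x)|\le C\qquad\text{if }|x-\xi|\ge d/2.\tag{4.4}$$
*In $D\cap\mathcal O'$ we can write $v=v_0+v_1$, where $\|\nabla v_1\|_{L^6}\le C$ and*
$$|\nabla v_0|\le\frac C{\varrho+|x-\xi|},\qquad\varrho\nabla v_0=\nabla\mathcal KF(Y)+o(1)\ \text{ locally uniformly in }Y.\tag{4.5}$$
*Finally, for each fixed small $r_0$,*
$$\int_{\partial D\cap B_{r_0}(\gamma(\sigma))}|\nabla v|^2\asymp\frac1d.\tag{4.6}$$

*Proof.* Let $G(x,x')=-\frac1{2\pi}\log|x-x'|+H(x,x')$ be the Green function of the planar Laplacian in $D_0$. The Riemann map of $D_0$ is a diffeomorphism up to the boundary. The formula for the disk therefore gives, for $|x'-\xi|\le d/4$:

- $|\nabla_xG|\le C/|x-x'|$ for all $x$;
- $|H|\le C|\log d|$ and $|\nabla_xH|\le C/d$ for $|x-\xi|\le d/2$;
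- $G\le C$ for $|x-\xi|\ge d/2$;
- $\partial_\nu G\asymp d/|x-\xi|^2$ for $x\in\partial D_0$.

Put $v_0(x)=\int_{B_{d/4}(\xi)}G(x,x')f(x')\,dx'$. For $|Y|\le d/(2\varrho)$, the region $|Y'|>d/(4\varrho)$ contributes $O(\varrho/d)$ to $\mathcal KF(Y)$. The first three bounds thus give (4.2)–(4.5) for $v_0$. Since $F_0>0$ and $\int|F-F_0|\le C\eta$, the fourth gives $\partial_\nu v_0\asymp d/|x-\xi|^2$ when $\eta$ is small. This is (4.6) for $v_0$.

Let $v_1=v-\vartheta v_0$. Outside $B_{d/4}(\xi)$ we have $|f|\le C\varrho d^{-3}\le C$. Hence $|\Delta_\omega v_1|\le C/|x-\xi|$. This bound is uniform in planar $L^{3/2}$, and uniform in $L^\infty$ away from the arc. By the energy estimate, $v_1$ is bounded in $H_0^1(\Omega)$.

Now apply local elliptic estimates, in the plane away from the axes and in $\mathbb R^N$ near them. They bound $v_1$ in $L^\infty(\Omega)$, and in planar $W^{2,3/2}$ away from the axes. In two dimensions the latter norm controls $v_1$ in $C^{1/2}$, $\nabla v_1$ in $L^6$, and the boundary trace of $\nabla v_1$ in $L^2$. All the assertions follow. ∎

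By (4.2), for large $q$,
$$v(\xi)\ge q/2\ \text{ on }\mathcal C,\qquad v(\xi)<q\ \text{ if }\kappa=\tfrac15,\qquad v(\xi)>q\ \text{ if }\kappa=\tfrac13.\tag{4.7}$$
For $x=\xi+\varrho Y\in\overline D$ define
$$\mathcal S(Y)=8\,\frac{a(x)}{a(\xi)}\Big(\frac{v_+(x)}{v(\xi)}\Big)^{v(\xi)}.$$
To make this an element of $\mathcal X$, extend it by zero across $\partial\Omega$ and evenly across the axes that bound $D$. Then multiply by a fixed continuous cutoff in $x$ which equals $1$ on $\overline D$ and vanishes near the mirror images of the arc.

**Lemma 4.2.** *We have $\|\mathcal S-F_0-F_0\mathcal K(F-F_0)\|_{\mathcal X}\le C\eta^2+o(1)$.*

*Proof.* We first show that $\|\mathcal S-8e^{\mathcal KF}\|_{\mathcal X}\to0$. By (4.3) and (4.7), the difference tends to zero uniformly for bounded $Y$. By (2.3), $e^{\mathcal KF}\le C(1+|Y|)^{-7/2}$. The same bound holds for $\mathcal S$ when $|Y|\le d/(2\varrho)$, because $(v_+/v(\xi))^{v(\xi)}\le e^{v-v(\xi)}$. For larger $Y$, (4.4) gives $\mathcal S\le C(C/q)^{q/2}$, while $\mathcal S$ is supported in $|Y|\le Ce^{q/3}$. This proves the convergence.

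It remains to note that $8e^{\mathcal KF}=F_0e^{\mathcal K(F-F_0)}$ and $|\mathcal K(F-F_0)|\le C\eta\log(2+|Y|)$, and to expand the exponential. ∎

**Proof of Theorem 1.1, part 2.** Using Lemma 2.4, define
$$(\hat F,\mathbf c)=\mathcal L^{-1}\big(\mathcal S-F_0-F_0\mathcal K(F-F_0),\,0\big).$$
By Lemma 4.2, $\|\hat F\|_{\mathcal X}\le\eta$ if $\eta$ is small and $q$ is large.

We also need two vector fields, each multiplied by $\chi(|x-\gamma(\sigma)|/r_0)$ with $r_0$ small and fixed. The field $X_1$ is $\partial_{\sigma'}$ in the coordinates $x=\gamma(\sigma')+d'\nu(\sigma')$, and $X_2$ is the constant vector $\nu(\sigma)$. On $\partial D$ we have $X_1\cdot\nu=0$ and $X_2\cdot\nu\ge0$. Both matrices $DX_j$ are antisymmetric at $\gamma(\sigma)$. Set
$$\ell_j=\varrho^{-2}\int_D\omega\,(\mathbf c\cdot\nabla F_0)(Y)\;X_j\cdot\nabla v\,dx,\qquad j=1,2.$$

Let $\Pi$ denote the nearest point projection onto the relevant interval. The map
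$$(F,\sigma,d,\kappa)\mapsto\big(F_0+\hat F,\ \Pi(\sigma-\ell_1),\ \Pi(d+\ell_2),\ \Pi(\kappa+q-v(\xi))\big)$$
sends $\mathcal C$ into itself. For fixed $q$, the function $v$ depends continuously on the data in $C^1(\overline\Omega)$ and stays bounded there. So the map is continuous and compact, and Schauder's theorem gives a fixed point.

At the fixed point, (4.7) shows that $\kappa$ is not an endpoint, so $v(\xi)=q$. Also $F=\mathcal S+\mathbf c\cdot\nabla F_0$. Thus
$$-\Delta_\omega v=\Lambda a\,v_+^q+\varrho^{-2}(\mathbf c\cdot\nabla F_0)(Y),\qquad\Lambda=\frac8{\varrho^2q^qa(\xi)}.\tag{4.8}$$
We show that $\mathbf c=0$. Multiplying (4.8) by $\omega X_j\cdot\nabla v$ and integrating gives
$$
\begin{aligned}
\ell_j={}&\int_D\Big[\omega\,DX_j(\nabla v,\nabla v)-\tfrac12\operatorname{div}(\omega X_j)|\nabla v|^2\Big]+\frac12\int_{\partial D}\omega|\nabla v|^2X_j\cdot\nu\\
&+\frac\Lambda{q+1}\int_D\operatorname{div}(\omega aX_j)\,v_+^{q+1}.
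\end{aligned}
$$
The last term is $O(1)$, because $v\le q+C$ and $\int\mathcal S\le C$.

Let $I=\int_{B_{d/2}(\xi)}|\nabla v|^2$. By Lemma 4.1, $I\le Cq$, and the integral of $|\nabla v|^2$ over the rest of $D\cap\mathcal O'$ is $O(\log q)$. Moreover $v\ge q-C$ on $|x-\xi|=\varrho$ and $v\le C$ on $|x-\xi|=d/2$. Dirichlet's principle on the ring between these circles gives
$$I\ge\frac{2\pi(q-C)^2}{\log(d/(2\varrho))}\ge cq.$$
Since $d\to0$ and $DX_j(\gamma(\sigma))$ is antisymmetric, we obtain
$$2\ell_j=-I\,(X_j\cdot\nabla\omega)(\gamma(\sigma))+\int_{\partial D}\omega|\nabla v|^2X_j\cdot\nu+o(q),\qquad I\asymp q.$$

For $j=1$ the boundary term vanishes. By (4.1), $\ell_1<0$ if $\sigma=\sigma_1$, and $\ell_1>0$ if $\sigma=\sigma_2$. For $j=2$ the boundary term is comparable to $1/d$, by (4.6). Hence $\ell_2>0$ if $d=q^{-2}$, and by (4.1) $\ell_2<0$ if $d=q^{-1/2}$. None of these four cases is compatible with a fixed point. So $\sigma$ and $d$ are interior, and $\ell_1=\ell_2=0$.

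We now evaluate $\varrho\ell_j$ from its definition. By Hölder's inequality, $v_1$ contributes $O(\varrho^{2/3})|\mathbf c|$. For $v_0$ we use (4.5) and $\nabla\mathcal KF=\nabla F_0/F_0+O(\eta)$. This gives
$$0=\varrho\ell_j=\frac{\omega(\xi)}2\Big(\int\frac{|\nabla F_0|^2}{F_0}\Big)\,\mathbf c\cdot X_j(\xi)+\big(O(\eta)+o(1)\big)|\mathbf c|.$$
The vectors $X_1(\xi),X_2(\xi)$ are orthonormal up to $o(1)$. So $\mathbf c=0$ when $\eta$ is small and $q$ is large.

By (4.8) and the maximum principle, $u=\Lambda^{1/(q-1)}v$ is a solution of (1.1). ∎

**Proof of Corollary 1.4.** Apply the construction with $n=1,\dots,\lfloor N/2\rfloor$. Since $q\Lambda^{1/(q-1)}=e^{2\kappa}+o(1)$, we have $u(\xi)>1$. By (4.4), $u\le C/q$ where $|x-\xi|\ge d/2$. So the set $\{u\ge1\}$ lies within Hausdorff distance $o(1)$ of the orbit of a point of the arc.

This orbit is a product $S^{m-1}\times S^{n-1}$, or a single sphere $S^{N-2}$ if $n=1$. For each $n$, these orbits and their orthogonal images form a compact family. The families for different $n$ are disjoint, and none contains a radially symmetric set. The corollary follows. ∎

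## 5 Nonexistence when the weight is allowed to vanish

**Proof of Theorem 1.2.** Choose a point of $\Omega$ with $s=s_0>0$ and $t=0$. Let
$$\mathsf r=\big((s-s_0)^2+t^2\big)^{1/2},\qquad\mathcal U_R=\{x\in\mathbb R^N:\mathsf r<R\}.$$
Take $R<s_0/4$ with $\overline{\mathcal U_{2R}}\subset\Omega$. For $0<\eta<R/4$ put $a=\chi(\mathsf r/\eta)$. This weight is smooth, and it satisfies $(\mathcal A)$ because
$$sa_t-ta_s=\chi'(\mathsf r/\eta)\,\frac{s_0t}{\eta\,\mathsf r}\le0.$$

Suppose $u$ solves (1.1) with $p\ge p_1$, and let $I=\int|\nabla u|^2=\int au^p>0$. Put $X=\chi(\mathsf r/R)\nabla(\mathsf r^2/2)$. On $\mathcal U_R$ the symmetric matrix $DX$ has the eigenvalue $1$ with multiplicity $n+1$, and the eigenvalue $(s-s_0)/s=O(R)$ with multiplicity $m-1$. Also $X\cdot\nabla a\le0$. The Pohozaev identity
$$\int_\Omega\Big[DX(\nabla u,\nabla u)-\tfrac12\operatorname{div}X\,|\nabla u|^2\Big]+\frac1p\int_\Omega\operatorname{div}(aX)\,u^p=0$$
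therefore gives
$$\Big(\frac{n-1}2-\frac{n+1}{p_1}-CR\Big)I\le C_R\int_{\Omega\setminus\mathcal U_R}|\nabla u|^2.$$
Since $p_1>\frac{2(n+1)}{n-1}$, we can fix $R$ so that the coefficient on the left is positive.

The support of $a$ lies in $\mathcal U_{R/2}$. Green's representation thus gives $|\nabla u|\le C_R\int au^{p-1}$ outside $\mathcal U_R$. Testing (1.1) with $\chi(\mathsf r/(2\eta))$, whose Dirichlet integral is $O(\eta^{n-1})$, gives
$$\Big(\int_\Omega au^{p-1}\Big)^2\le C\eta^{n-1}I.$$
Altogether $I\le C\eta^{n-1}I$, with $C$ independent of $\eta$, $p$ and $u$. As $n\ge2$, this is impossible for small $\eta$. ∎

## References

[AGG] A. L. Amadori, F. Gladiali, M. Grossi, *Nodal solutions for Lane–Emden problems in almost-annular domains*, arXiv:1605.06634.

[BC] A. Bahri, J.-M. Coron, *On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain*, Comm. Pure Appl. Math. 41 (1988).

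[BCGP] T. Bartsch, M. Clapp, M. Grossi, F. Pacella, *Asymptotically radial solutions in expanding annular domains*, Math. Ann. 352 (2012).

[BCNW] A. Boscaggin, F. Colasuonno, B. Noris, T. Weth, *A supercritical elliptic equation in the annulus*, Ann. Inst. H. Poincaré Anal. Non Linéaire 40 (2023).

[CM1] C. Cowan, A. Moameni, *Supercritical elliptic problems on nonradial domains via a nonsmooth variational approach*, arXiv:2104.11286.

[CM2] C. Cowan, A. Moameni, *On supercritical elliptic problems: existence, multiplicity of positive and symmetry breaking solutions*, arXiv:2206.12752.

[DW] M. del Pino, J. Wei, *Supercritical elliptic problems in domains with small holes*, Ann. Inst. H. Poincaré Anal. Non Linéaire 24 (2007).

[DMM] S. Deng, F. Mahmoudi, M. Musso, *Concentration at submanifolds for an elliptic Dirichlet problem near high critical exponents*, arXiv:1606.03666.

[EMP] P. Esposito, M. Musso, A. Pistoia, *Concentrating solutions for a planar elliptic problem involving nonlinearities with large exponent*, J. Differential Equations 227 (2006).

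[G] M. Grossi, *Asymptotic behaviour of the Kazdan–Warner solution in the annulus*, J. Differential Equations 223 (2006).

[KW] J. Kazdan, F. Warner, *Remarks on some quasilinear elliptic equations*, Comm. Pure Appl. Math. 28 (1975).

[KPRV] M. Kowalczyk, A. Pistoia, P. Rybka, G. Vaira, *Free boundary problems arising in the theory of maximal solutions of equations with exponential nonlinearities*, arXiv:1808.00125.

[KPV] M. Kowalczyk, A. Pistoia, G. Vaira, *Maximal solution of the Liouville equation in doubly connected domains*, arXiv:1808.00127.

[MM] A. Malchiodi, M. Montenegro, *Multidimensional boundary layers for a singularly perturbed Neumann problem*, Duke Math. J. 124 (2004).

[Pa] D. Passaseo, *Nonexistence results for elliptic problems with supercritical nonlinearity in nontrivial domains*, J. Funct. Anal. 114 (1993).

[Po] S. I. Pohozaev, *Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$*, Soviet Math. Dokl. 6 (1965).

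[WY] L. Wang, D. Ye, *Concentrating solutions for an anisotropic elliptic problem with large exponent*, Discrete Contin. Dyn. Syst. 35 (2015).

[WYZ] J. Wei, D. Ye, F. Zhou, *Analysis of boundary bubbling solutions for an anisotropic Emden–Fowler equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008).
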